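\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{textcase}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vp}{\operatorname{ord}_p}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}

\title[Leading terms of all B\"ottcher coefficients]{Leading Terms of All B\"ottcher Coefficients for Wild Superattracting Germs of Degree \NoCaseChange{\texorpdfstring{$p^e$}{pe}}}
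\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be any prime, let $q=p^e$, and let $f(x)=\sum b_nx^n$ be the inverse B\"ottcher coordinate of $x^q+cx^{q+1}$. For $e\ge2$ and every nonzero $c\in\Zp$ we find the exact valuation and the leading $p$-adic digit of every coefficient $b_n$. For $c=p^{r+e}$ with $r\ge1$, Ren had done this for odd $p$ and $n\equiv1\pmod p$. For all $e\ge1$ we factor $b_n$, to leading order, as a polynomial in $c$. This locates all its zeros in the closed unit disc of $\Cp$ and gives its leading term there outside the residue discs that contain a zero. We also lift Ren's digit-sum law to every power of $p$, show that the normalized coefficients are locally analytic functions of the index, extend the leading-term formula in part to other wild degrees, and replace Ren's sufficient condition for tail stability by a necessary and sufficient one.
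\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A germ $\varphi(x)=x^d+\cdots$ with $d\ge2$, over a field of characteristic zero, is formally conjugate to $x^d$ by its B\"ottcher coordinate. Over $\Cp$ this coordinate has been applied to arboreal Galois representations and to heights in families \cite{Ingram,DGKNTY}. When $p$ divides $d$, its coefficients acquire denominators, whose systematic study was begun by Salerno and Silverman \cite{SS}. Let $p$ be a prime and $q=p^e$. The basic wild example is the \emph{clean germ}
\begin{equation}\label{eq:clean}
 \varphi(x)=x^q+cx^{q+1},\qquad c\in\Cp .
\end{equation}
We write its inverse B\"ottcher coordinate as
\[
 f(x)=\sum_{n\ge1}b_nx^n=x\sum_{k\ge0}\frac{a_k}{k!}x^k,
 \qquad b_1=1,\qquad \varphi(f(x))=f(x^q),
\]
and put $\Phi=f^{-1}$. The same letters are used for other germs.

Two earlier works are closest to ours. Fu and Nie \cite{FN} found the valuations of the coefficients of $\Phi$ when $\vp(c)$ avoids a discrete set of values. From these they deduced the radius of convergence of $f$, by a lower bound for $\vp(a_k)$ which is attained when $k$ is a power of $p$. Ren \cite{Ren} studied the coefficients of $f$ itself, for odd $p$, $e\ge2$ and $c=p^{r+e}$. In the special fiber $r=0$, Ren computes $a_k$ modulo $p$ by a digit-sum law. In the higher fibers $r\ge1$, Ren proves a lower bound $\vp(a_k)\ge\Lambda_{r,e}(k)$ and finds the leading term of $a_k$ when $p\mid k$. These results leave open the valuation of $a_k$ for $p\nmid k$ in the higher fibers, and for $k\equiv-1\pmod p$ in the special fiber. We determine the leading term of every coefficient, for every prime.

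\medskip
\noindent\emph{Why one digit weight is not enough.}
The answer depends on the power of $p$ dividing $n=k+1$. If $\vp(n)=\nu$, then $\vp(a_k)$ grows with the slope that belongs to the fiber $r+\nu$. A single series $f$ therefore exhibits infinitely many slopes, and its radius of convergence records only the first.

\medskip
\noindent\emph{Method.}
Lagrange inversion gives $nb_n=[x^{n-1}](\Phi/x)^{-n}$. When $q\nmid n$ we compare $(\Phi/x)^{-n}$ with the model series $\exp(s\sum_jx^{q^j}/q^j)$ at $s=-nc/q$. The coefficients of the model are polynomials in $s$, and to leading order they split into binomials. When $q\mid n$ the comparison breaks down, and we use the functional equation to remove the factors $q$ from $n$ first.

\medskip
We write $X\sim Y$ if $Y\ne0$ and $\vp(X-Y)>\vp(Y)$. Thus $X$ and $Y$ have the same valuation and the same leading digit. Let $\cO$ be the ring of integers of $\Cp$, and let $S_d(k)$ be the sum of the base-$d$ digits of $k$. The \emph{$N$-truncated base-$d$ expansion} of $k$ is
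\[
 k=k_0+k_1d+\cdots+k_Nd^N,\qquad 0\le k_j<d\quad(j<N),\qquad k_N\ge0 .
\]
This is the canonical partition of \cite{FN}. For $\sigma\in\Z$ put $N(\sigma)=\max\{0,\lceil\sigma/e\rceil\}$.

\begin{theorem}[Leading term of every coefficient]\label{thm:main}
Let $p$ be any prime, let $e\ge2$, and let $\vp(c)\in\Z_{\ge0}$ in \eqref{eq:clean}. Write $n\ge1$ as $n=q^Jm$ with $q\nmid m$. Put $s=-mc/q$ and $N=N(\vp(s))$, and let $m-1=\sum_{j=0}^Nk_jq^j$ be the $N$-truncated base-$q$ expansion. Then
\begin{equation}\label{eq:main}
 nb_n\sim(-c)^{J(q-1)}\prod_{j=0}^N\frac{(s/q^j)^{k_j}}{k_j!}.
\end{equation}
In particular, no coefficient $b_n$ vanishes.
\end{theorem}

To compare with \cite{Ren}, let $r\ge0$, let $N=N(r)$, and let $k=\sum k_jq^j$ be the $N$-truncated expansion. Set
\[
 \Lambda_r(k)=\sum_{j=0}^Nk_j\Bigl(r-je+\frac{q^j-1}{p-1}\Bigr),
 \qquad
 \theta_r=q^{-N}\Bigl(\frac1{p-1}+Ne-r\Bigr)>0 .
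\]
For $r\ge1$ these are Ren's $\Lambda_{r,e}$ and $\theta_{r,e}$, while $\Lambda_0=0$.

\begin{corollary}[Exact valuations in every fiber]\label{cor:fibers}
Let $p$ be any prime, let $e\ge2$, and let $c=p^{r+e}$ with $r\in\Z_{\ge0}$.
\begin{enumerate}
\item If $k+1=q^Jm$ with $q\nmid m$, and $\mu=\vp(m)$, then
\[
 \vp(a_k)=\Lambda_{r+\mu}(m-1)-\mu+\frac{k+1-m}{p-1}+J\bigl((q-1)(r+e)-2e\bigr).
\]
\item For every $k\ge1$, with base-$p$ expansion $k=\sum\kappa_ip^i$,
\[
 a_k\equiv(k+1)^{k-1}\prod_ia_{p^i}^{\kappa_i}\pmod{p^{\Lambda_r(k)+1}},
\]
and $\prod_ia_{p^i}^{\kappa_i}$ has valuation $\Lambda_r(k)$. So for $k\ge2$ the bound $\vp(a_k)\ge\Lambda_r(k)$ is an equality exactly when $p\nmid k+1$.
\item For each fixed $\nu\ge0$, the indices with $\vp(k+1)=\nu$ satisfy
\[
 \vp(a_k)=\Bigl(\frac1{p-1}-\theta_{r+\nu}\Bigr)k+O(1).
\]
\end{enumerate}
\end{corollary}

For $r=0$, part (b) reads $a_k\equiv(-1)^k(k+1)^{k-1}\pmod p$, which is equivalent to \cite[Theorem~1.1]{Ren}. For $p\mid k$ it is the leading monomial theorem \cite[Theorem~1.3(2)]{Ren}. As an example of (a), take $q=c=9$. The digit-sum law says only that $3\mid a_8$. Part (a) gives $\operatorname{ord}_3(a_8)=16$, in agreement with the value $b_9=3^{14}$ in \cite[Table~1]{SS}.

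Next we allow every $e\ge1$ and every integral parameter. We regard $b_n$ as a polynomial in $\Q[c]$. Define the polynomials
\begin{equation}\label{eq:Pi}
 \Pi_k(s)=\frac{s^k}{k!}\prod_{j\ge1}\Bigl(1+(q-1)!\,\bigl(q^{j-1}/s\bigr)^{q-1}\Bigr)^{\lfloor k/q^j\rfloor},
\end{equation}
and, for $n=q^Jm$ with $q\nmid m$,
\[
 M_n(c)=\frac1n(-c)^{J(q-1)}\,\Pi_{m-1}(-mc/q).
\]
For $j\ge1$ and $\zeta^{q-1}=-(q-1)!$, let $\mathbb D_{m,j,\zeta}=\{c:c\sim-q^j\zeta/m\}$. For fixed $m$ these are disjoint open discs in $\cO$.

\begin{theorem}[Product formula and zeros]\label{thm:product}
Let $p$ be any prime, let $e\ge1$, and let $n=q^Jm$ with $q\nmid m$.
\begin{enumerate}
\item If $c\in\cO\setminus\{0\}$ lies in no disc $\mathbb D_{m,j,\zeta}$ with $q^j<m$, then $b_n(c)\sim M_n(c)$.
\item The polynomial $b_n$ vanishes to order $S_q(n-1)$ at $c=0$. It has exactly $\lfloor(m-1)/q^j\rfloor$ zeros in each $\mathbb D_{m,j,\zeta}$, counted with multiplicity, and no other zeros in $\cO$.
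\end{enumerate}
If $q\nmid n$, both statements hold with $\Cp$ in place of $\cO$.
\end{theorem}

Every disc excluded in (a) contains a zero of $b_n$. For odd $p$, part of Theorem~\ref{thm:main} holds in degrees that are not prime powers.

\begin{theorem}[Other wild degrees]\label{thm:degrees}
Let $p$ be odd, let $d>p$ be a multiple of $p$, and put $e=\vp(d)$. Let $\varphi(x)=x^d+cx^{d+1}$ with $\vp(c)\in\Z$. Suppose that $p^e\nmid n$. Put $s=-nc/d$ and $N=N(\vp(s))$, and let $n-1=\sum k_jd^j$ be the $N$-truncated base-$d$ expansion. Then
\[
 nb_n\sim\prod_{j=0}^N\frac{(s/d^j)^{k_j}}{k_j!}.
\]
\end{theorem}

The remaining theorems concern general germs
\begin{equation}\label{eq:germ}
 \varphi(x)=x^du(x),\qquad u(x)=1+\sum_{h\ge1}c_hx^h\in\Cp[\![x]\!],\qquad e=\vp(d)\ge1 .
\end{equation}
The first two go beyond the leading digit.

\begin{theorem}[Digit-sum law modulo every power of $p$]\label{thm:digit}
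Let $p$ be odd, let $d>p$, and let $c_h\in d\Zp$ for all $h$. Put $t=c_1/d$. For all $\ell\ge1$ and $k,K\ge0$,
\[
 a_{k+p^\ell K}\equiv\bigl(-(k+1)t\bigr)^{p^\ell S_p(K)}a_k\pmod{p^\ell}.
\]
\end{theorem}

Ren's law is the case $\ell=1$, $d=q$, $t=1$, with $c_h\in pq\Zp$ for $h\ge2$.

Now suppose that all $c_h$ lie in $\cO$ and that $u\ne1$. Fix $\nu\in\Z_{\ge0}$. Call a pair $(h,j)$ \emph{admissible} if $c_h\ne0$ and $(j+1)e>\nu$, and set
\[
 \Theta(h,j)=\frac1{hd^j}\Bigl(\frac1{p-1}+(j+1)e-\nu-\vp(c_h)\Bigr).
\]
Some of these numbers are positive, and only finitely many exceed any given positive bound. So they have a positive maximum.

\begin{theorem}[Analytic interpolation in the index]\label{thm:interp}
Suppose that this maximum is attained at a single admissible pair $(h_0,j_0)$. Put $D=h_0d^{j_0}$ and $\beta=c_{h_0}/d^{j_0+1}$. For each $0\le a<D$ there is a locally analytic function $F_a$ on $\{K\in\Zp:\vp(1+a+DK)=\nu\}$ such that
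\[
 nb_n=\frac{(-n\beta)^K}{K!}F_a(K)
 \qquad\text{whenever } n=1+a+DK,\ K\in\Z_{\ge0},\ \vp(n)=\nu .
\]
The hypothesis holds for every $\nu$ if $\varphi=x^d+cx^{d+1}$ with $d\ne p$ and $\vp(c)\in\Z_{\ge0}$. In particular, the quotient of the two sides of \eqref{eq:main} extends to a locally analytic function of $n\in\Zp\setminus\{0\}$.
\end{theorem}

\begin{theorem}[Sharp tail stability]\label{thm:tail}
Let $p$ be any prime, let $e\ge2$, and let $\vp(c)\in\Z_{\ge0}$. Let $a_k,b_n$ belong to the clean germ, and let $\widetilde a_k,\widetilde b_n$ belong to $x^q(1+cx+\sum_{h\ge2}c_hx^h)$.
\begin{enumerate}
\item Let $c=p^{r+e}$ with $r\ge0$. Then $\vp(\widetilde a_k-a_k)>\Lambda_r(k)$ for all $k\ge1$ if and only if
\begin{equation}\label{eq:tail}
 \vp(c_h/q)>\Lambda_r(h)-\vp(h!)\qquad(h\ge2).
\end{equation}
\item If $\vp(c_h)>S_q(h)\vp(c)$ for all $h\ge2$, then $\widetilde b_n\sim b_n$ for every $n$.
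\end{enumerate}
\end{theorem}

The estimate in (a) implies the conclusions of \cite[Theorem~1.5]{Ren}, which assumes $\vp(c_h/q)\ge\Lambda_r(h)+1$. That threshold grows linearly when $r\ge1$. The threshold in \eqref{eq:tail} is $-\theta_rh+O(\log h)$, so it restricts only finitely many coefficients of an integral tail.

\begin{remark}[What is not determined]
We give no exact valuations inside the excluded discs, for $|c|>1$ when $q\mid n$, or in the degrees and indices not covered above. Proposition~\ref{prop:limits} shows that the formulas do not extend as they stand. It gives counterexamples to Theorem~\ref{thm:main} with $e=1$ and with $\vp(c)<0$, and to Theorem~\ref{thm:degrees} with $p=2$ and with $p^e\mid n$.
\end{remark}

Several ideas used here have precedents. The dominance of the canonical partition is due to Fu and Nie \cite[Proposition~3.3]{FN}, who use it for $\Phi$. Comparing an exponential with a reference series is a method of Katsurada, Takegahara and Yoshida, developed by Krattenthaler and M\"uller \cite{KM}. For the Riemann map of the complement of the Mandelbrot set, Zagier observed a similar dependence on the valuation of the index, and the residue expansion in Section~\ref{sec:descent} resembles a formula of Ewing and Schober for that map; see \cite{BN} for both. The congruence behind Theorem~\ref{thm:digit} is of the kind proved for Bell polynomials by Carlitz \cite{Carlitz} and Junod \cite{Junod}. Interpolation after division by one dominant term is known for permutation counts; see \cite{IOTY} and \cite[Theorem~12.1]{Kallat}.

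Section~\ref{sec:compare} proves the comparison principle, Section~\ref{sec:model} factors the model, and Section~\ref{sec:descent} treats the indices divisible by $q$. Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:product} and Corollary~\ref{cor:fibers}. Section~\ref{sec:limits} contains Theorem~\ref{thm:degrees} and the counterexamples. Theorems~\ref{thm:digit} and~\ref{thm:interp} are proved in Section~\ref{sec:higher}, and Theorem~\ref{thm:tail} in Section~\ref{sec:tails}. No result of \cite{SS,FN,Ren} is used in the proofs.

\section{The logarithm of the coordinate and a comparison principle}\label{sec:compare}
Let $\varphi$ be as in \eqref{eq:germ}. Write its $j$th iterate as $\varphi_j=x^{d^j}P_j$, and put $L=\log(\Phi/x)$. The equation $\Phi\circ\varphi=\Phi^d$ gives $dL=\log u+L\circ\varphi$. Iterating,
\begin{equation}\label{eq:L}
 L=\sum_{j\ge0}d^{-j-1}\log u(\varphi_j).
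\end{equation}
Lagrange inversion gives
\begin{equation}\label{eq:lagrange}
 nb_n=[x^{-1}]\Phi^{-n}=[x^{n-1}]\exp(-nL),
\end{equation}
and therefore
\begin{equation}\label{eq:lagrange2}
 b_n=\sum_{i\ge1}(-1)^in^{i-1}[x^{n-1}]\frac{L^i}{i!}\qquad(n\ge2).
\end{equation}

The model series is
\[
 \cE(s;x)=\exp\Bigl(s\sum_{j\ge0}\frac{x^{d^j}}{d^j}\Bigr)=\sum_{k\ge0}E_k(s)x^k .
\]
A \emph{representation} of $k$ is a sequence of integers $l_j\ge0$ with $\sum_{j\ge0}l_jd^j=k$. Summing over representations,
\begin{equation}\label{eq:E}
 E_k(s)=\sum_{(l_j)}\prod_{j\ge0}\frac{(s/d^j)^{l_j}}{l_j!}.
\end{equation}
For $\sigma\in\Q$, let $w_\sigma(k)$ be the least valuation of a summand when $\vp(s)=\sigma$:
\begin{equation}\label{eq:w}
 w_\sigma(k)=\min_{(l_j)}\sum_{j\ge0}\bigl(l_j(\sigma-je)-\vp(l_j!)\bigr).
\end{equation}
Thus $w_\sigma(0)=0$ and $w_\sigma(1)=\sigma$.

\begin{lemma}[Weight inequalities]\label{lem:w}
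For $k,l,i\ge1$ and $j\ge0$ one has
\begin{enumerate}
\item $w_\sigma(k+l)\le w_\sigma(k)+w_\sigma(l)$;
\item $w_\sigma(ik)\le iw_\sigma(k)-\vp(i!)$;
\item $w_\sigma(d^jk)\le w_\sigma(k)-je$;
\item $w_\sigma(k)\le\sigma S_d(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), add minimizing representations of $k$ and $l$, and use the integrality of binomial coefficients. For (b), multiply a minimizing representation of $k$ by $i$, and use that $(ib)!/(b!^{\,i}\,i!)$ is an integer for $b\ge1$. For (c), shift a minimizing representation by $j$ places. For (d), use the base-$d$ expansion of $k$.
\end{proof}

Let $\cA_\sigma$ be the set of series $\sum g_kx^k\in\Cp[\![x]\!]$ with $\vp(g_k)\ge w_\sigma(k)$ for all $k$. Let $\cI_\sigma$ be the set of those with $g_0=0$ and $\vp(g_k)>w_\sigma(k)$ for all $k\ge1$. By Lemma~\ref{lem:w}(a), $\cA_\sigma$ is a ring and $\cI_\sigma$ is an ideal in it. Both are closed under $x$-adically convergent sums.

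\begin{lemma}[Divided powers]\label{lem:dp}
Let $i\ge1$. If $F\in\cA_\sigma$ and $F(0)=0$, then $F^i/i!\in\cA_\sigma$. If $F\in\cI_\sigma$, then $F^i/i!\in\cI_\sigma$.
\end{lemma}
\begin{proof}
Write $F=\sum F_lx^l$. The coefficient of $x^k$ in $F^i/i!$ is a sum of products $\prod_lF_l^{i_l}/i_l!$ with $\sum i_l=i$ and $\sum li_l=k$. By Lemma~\ref{lem:w}(b) and (a), such a product has valuation at least $\sum_lw_\sigma(li_l)\ge w_\sigma(k)$. The first inequality is strict if $F\in\cI_\sigma$.
\end{proof}

\begin{proposition}[Comparison with the model]\label{prop:compare}
Suppose that $c_1\ne0$, and let $z\in\Cp$ satisfy $\vp(z)<e$. Put $s=zc_1/d$ and $\sigma=\vp(s)$. Assume that $\vp(zc_h/d)>w_\sigma(h)$ for all $h\ge2$. Then $zL$ and $\exp(zL)$ lie in $\cA_\sigma$, and
\[
 zL\equiv s\sum_{j\ge0}\frac{x^{d^j}}{d^j},\qquad \exp(zL)\equiv\cE(s;x)\pmod{\cI_\sigma}.
\]
\end{proposition}
\begin{proof}
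Put $\delta_j=d^{j+1}/z$, so that $\vp(\delta_j)>0$, and put $y_{h,j}=\delta_j^{-1}c_hx^{hd^j}$. By Lemma~\ref{lem:w}(c), $y_{1,j}\in\cA_\sigma$ and $y_{h,j}\in\cI_\sigma$ for $h\ge2$. Define $Y_j$ by $u(\varphi_j)=1+\delta_jY_j$. Then
\[
 Y_j=\sum_{h\ge1}y_{h,j}P_j^h,\qquad P_0=1,\qquad P_{j+1}=P_j^d(1+\delta_jY_j).
\]
If $P_j\in1+\cI_\sigma$, then $Y_j\in y_{1,j}+\cI_\sigma$. Hence $\delta_jY_j\in\cI_\sigma$ and $P_{j+1}\in1+\cI_\sigma$. By induction these statements hold for every $j$. By Lemma~\ref{lem:dp},
\[
 \delta_j^{-1}\log u(\varphi_j)=Y_j+\sum_{i\ge2}(-\delta_j)^{i-1}(i-1)!\,\frac{Y_j^i}{i!}\in y_{1,j}+\cI_\sigma .
\]
Summing over $j$ and using \eqref{eq:L} gives the statements about $zL$. Finally, $\cE(s;x)\in\cA_\sigma$ by the definition of $w_\sigma$, and $\exp(\cI_\sigma)\subset1+\cI_\sigma$ by Lemma~\ref{lem:dp}. This gives the statements about $\exp(zL)$.
\end{proof}

We will also use the number $\omega_d=\frac1{p-1}-\frac e{d-1}$. We have $d-1\ge p^e-1\ge e(p-1)$, with equality throughout only for $d=p$. Hence
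\begin{equation}\label{eq:omega}
 0<\omega_d<1\qquad(d\ne p).
\end{equation}
By Legendre's formula, $\vp((q-1)!)=(q-1)\omega_q$.

\section{Factorization of the model polynomials}\label{sec:model}
In this section $d=q=p^e$ with $e\ge1$. For a Laurent polynomial $Q=\sum Q_is^i$ over $\Cp$ and $\sigma\in\Q$, let
\[
 \val_\sigma(Q)=\min_i\bigl(\vp(Q_i)+i\sigma\bigr)=\min_{\vp(s)=\sigma}\vp(Q(s))
\]
be the Gauss valuation. It is additive on products. Put
\[
 \xi_j=(q-1)!\,(q^{j-1}/s)^{q-1},\qquad R_i=\prod_{j\ge1}(1+\xi_{j+1})^{\lfloor i/q^j\rfloor}.
\]

\begin{lemma}[Removing one digit]\label{lem:digit}
Let $k\ge0$ and $l=\lfloor k/q\rfloor$. There are rational numbers $\epsilon_i\sim1$ such that
\[
 \Pi_k(s)=\frac{s^k}{k!}(1+\xi_1)^lR_l,
 \qquad
 \frac{s^{k-qi}}{(k-qi)!}\,\Pi_i(s/q)=\epsilon_i\,\frac{s^k}{k!}\binom li\xi_1^iR_i\quad(0\le i\le l).
\]
\end{lemma}
\begin{proof}
The first identity holds because $\lfloor k/q^{j+1}\rfloor=\lfloor l/q^j\rfloor$. Replacing $s$ by $s/q$ changes $\xi_j$ into $\xi_{j+1}$, so $\Pi_i(s/q)=(s/q)^iR_i/i!$. Consider the $qi$ integers in $(k-qi,k]$. The multiples of $q$ among them have product $q^il!/(l-i)!$. The others meet each nonzero class modulo $q$ exactly $i$ times, and $a+qb\sim a$ for integers $a,b$ with $0<a<q$. Therefore
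\[
 \frac{k!}{(k-qi)!}=\epsilon_i\,(q-1)!^{\,i}\,\frac{q^il!}{(l-i)!}\qquad\text{with }\epsilon_i\sim1,
\]
which gives the second identity.
\end{proof}

\begin{proposition}[Leading-order factorization]\label{prop:factor}
For all $k\ge0$ and $\sigma\in\Q$,
\[
 \val_\sigma(E_k-\Pi_k)>\val_\sigma(\Pi_k)=w_\sigma(k).
\]
\end{proposition}
\begin{proof}
We use induction on $k$, for all $\sigma$ at once. If $k<q$, then $E_k=\Pi_k=s^k/k!$ and the claim is clear. Let $k\ge q$ and $l=\lfloor k/q\rfloor$. Sorting the representations of $k$ by $l_0=k-qi$ gives
\[
 E_k(s)=\sum_{i=0}^l\frac{s^{k-qi}}{(k-qi)!}E_i(s/q),
 \qquad
 w_\sigma(k)=\min_{0\le i\le l}\Bigl(\val_\sigma\frac{s^{k-qi}}{(k-qi)!}+w_{\sigma-e}(i)\Bigr).
\]
Put $T_i=\binom li\xi_1^iR_i$ and $\lambda=\min_i\val_\sigma(T_i)$. The induction hypothesis and Lemma~\ref{lem:digit} show that
\[
 w_\sigma(k)=\val_\sigma(s^k/k!)+\lambda,
 \qquad
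 \val_\sigma\Bigl(E_k-\frac{s^k}{k!}\sum_iT_i\Bigr)>w_\sigma(k).
\]
It remains to prove
\begin{equation}\label{eq:remains}
 \val_\sigma\Bigl(\sum_iT_i-(1+\xi_1)^lR_l\Bigr)>\lambda=\val_\sigma\bigl((1+\xi_1)^lR_l\bigr).
\end{equation}
Note that $\val_\sigma(1+\xi_j)=\min\{0,\val_\sigma(\xi_j)\}$, and that $\val_\sigma(\xi_j)$ increases strictly with $j$.

Suppose that $\val_\sigma(\xi_1)\ge0$. Then $\val_\sigma(R_i-1)>0$ for all $i$, and $\lambda=0$. So \eqref{eq:remains} follows from the binomial theorem.

Suppose that $\val_\sigma(\xi_1)<0$. Since $\val_\sigma(R_i)$ is nonincreasing in $i$, the minimum $\lambda$ is attained only at $i=l$. Both $\sum_iT_i$ and $(1+\xi_1)^lR_l$ then differ from $T_l=\xi_1^lR_l$ by terms of valuation greater than $\lambda$. This gives \eqref{eq:remains} again.
\end{proof}

\begin{lemma}[Integer valuations]\label{lem:integer}
Let $e\ge2$, let $\sigma=\vp(s)\in\Z$, and let $k=\sum_{j=0}^Nk_jq^j$ be the $N$-truncated expansion with $N=N(\sigma)$. Then
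\[
 \Pi_k(s)\sim\prod_{j=0}^N\frac{(s/q^j)^{k_j}}{k_j!},
\]
and both sides have valuation $w_\sigma(k)$. In particular,
\begin{equation}\label{eq:Lambda}
 w_r(k)=\Lambda_r(k)-\vp(k!)\qquad(r\in\Z_{\ge0}).
\end{equation}
\end{lemma}
\begin{proof}
We have $\vp(\xi_j)=(q-1)(\omega_q+(j-1)e-\sigma)$, which is nonzero by \eqref{eq:omega}. Hence $\vp(\Pi_k(s))=\val_\sigma(\Pi_k)=w_\sigma(k)$.

If $N=0$, then $\sigma\le0$. Every $\xi_j$ then has positive valuation, and $\Pi_k(s)\sim s^k/k!$. If $N\ge1$, then $\sigma\ge1$ and $1+\xi_1\sim\xi_1$. Lemma~\ref{lem:digit} with $i=l$ gives $\Pi_k(s)\sim(s^{k_0}/k_0!)\,\Pi_l(s/q)$. Since $N(\sigma-e)=N-1$, the formula follows by induction on $N$.

Finally, $S_p(k)=\sum_jS_p(k_j)$. Legendre's formula therefore gives
\begin{equation}\label{eq:legendre}
 \vp(k!)-\sum_j\vp(k_j!)=\sum_jk_j\,\frac{q^j-1}{p-1},
\end{equation}
and \eqref{eq:Lambda} follows.
\end{proof}

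\section{The indices divisible by \texorpdfstring{$q$}{q}}\label{sec:descent}
Let $\varphi$ be as in \eqref{eq:germ} with $d=q$. For $J\ge0$ and $i\in\Z$, set
\[
 \tau_J(i)=[x^{-1}]\,\varphi_J(x)^{-i}.
\]
This vanishes for $i\le0$. Let $n=q^Jm$ and write $\exp(-mL)=\sum g_lx^l$. Then $\Phi^{-n}=\Phi(\varphi_J)^{-m}=\sum_lg_l\varphi_J^{\,l-m}$. By \eqref{eq:lagrange},
\begin{equation}\label{eq:descent}
 nb_n=\sum_{i=1}^mg_{m-i}\,\tau_J(i).
\end{equation}
We have $\tau_0(1)=1$ and $\tau_0(i)=0$ for $i\ne1$. Expanding $\varphi_{J+1}^{-i}=\varphi_J^{-qi}u(\varphi_J)^{-i}$ in powers of $\varphi_J$ gives
\begin{equation}\label{eq:tau}
 \tau_{J+1}(i)=\sum_{l=1}^{qi}\tau_J(l)\,[y^{qi-l}]u(y)^{-i}.
\end{equation}
In particular, $\tau_J(i)$ is a polynomial in the $c_h$ with integer coefficients.

\begin{lemma}[Residues of the iterates]\label{lem:tau}
Assign the degree $S_q(h)$ to the variable $c_h$.
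\begin{enumerate}
\item For $i\ge1$, every monomial of $\tau_J(i)$ has degree at least $J(q-1)+S_q(i-1)$.
\item For the clean germ, $\tau_J(1)\in(-c)^{J(q-1)}(1+p\Z[c])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The case $J=0$ is clear. Since $S_q$ is subadditive, every monomial of $[y^k]u^{-i}$ has degree at least $S_q(k)$. By induction, the monomials in the $l$th term of \eqref{eq:tau} have degree at least
\[
 J(q-1)+S_q(l-1)+S_q(qi-l)\ge J(q-1)+S_q(qi-1).
\]
Now use $S_q(qi-1)=q-1+S_q(i-1)$.

(b) By (a), $c^{J(q-1)}$ divides $\tau_J(1)$ in $\Z[c]$. So it suffices to prove the following congruences modulo $p\Z[c]$:
\[
 \tau_J(i)\equiv0\quad\text{if }q\nmid i-1,\qquad \tau_J(1)\equiv(-c)^{J(q-1)}.
\]
They hold for $J=0$. Assume them for $J$. Modulo $p$, only the terms with $l\equiv1\pmod q$ remain in \eqref{eq:tau}. For such $l$, the last $e$ base-$p$ digits of $k=qi-l$ all equal $p-1$, and
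\[
 [y^k](1+cy)^{-i}=(-c)^k\binom{k+i-1}k.
\]
If $q\nmid i-1$, the addition of $k$ and $i-1$ in base $p$ has a carry. By Kummer's theorem the binomial coefficient is then divisible by $p$. If $i=1$, the only remaining term is $l=1$, and it equals $(-c)^{q-1}\tau_J(1)$.
\end{proof}

\begin{proposition}[The estimate at every index]\label{prop:every}
Let $d=q$, $c=c_1\ne0$ and $\gamma=\vp(c)$. Assume that $\vp(c_h)>\gamma S_q(h)$ for all $h\ge2$. Let $n=q^Jm$ with $q\nmid m$, and assume that $\gamma\ge0$ or $J=0$. Put $s=-mc/q$ and $\sigma=\vp(s)$. Then
\[
 \vp\bigl(nb_n-(-c)^{J(q-1)}\Pi_{m-1}(s)\bigr)>J(q-1)\gamma+w_\sigma(m-1).
\]
\end{proposition}
\begin{proof}
Since $q\nmid m$, we have $\vp(m)<e$ and $\sigma<\gamma$. For $h\ge2$, Lemma~\ref{lem:w}(d) gives
\[
 \vp(mc_h/q)>\sigma-\gamma+\gamma S_q(h)\ge\sigma S_q(h)\ge w_\sigma(h).
\]
So Proposition~\ref{prop:compare} applies with $z=-m$. Together with Proposition~\ref{prop:factor}, it yields
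\[
 \vp(g_l)\ge w_\sigma(l),\qquad \vp\bigl(g_l-\Pi_l(s)\bigr)>w_\sigma(l)\qquad(l\ge0).
\]
If $J=0$, then $nb_n=g_{m-1}$ and we are done.

Let $\gamma\ge0$. By Lemma~\ref{lem:tau}(a), a monomial of $\tau_J(1)$ that involves some $c_h$ with $h\ge2$ has valuation greater than $J(q-1)\gamma$. Part (b) of that lemma then gives $\tau_J(1)\sim(-c)^{J(q-1)}$. Hence the term $i=1$ of \eqref{eq:descent} equals $(-c)^{J(q-1)}\Pi_{m-1}(s)$ up to the stated error. For $i\ge2$, Lemmas~\ref{lem:tau}(a) and~\ref{lem:w} give
\begin{align*}
 \vp\bigl(g_{m-i}\tau_J(i)\bigr)-J(q-1)\gamma
 &\ge w_\sigma(m-i)+\gamma S_q(i-1)\\
 &>w_\sigma(m-i)+w_\sigma(i-1)\ge w_\sigma(m-1).\qedhere
\end{align*}
\end{proof}

\section{Proof of \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:product}}{Theorems 1.1 and 1.3}}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:integer}, $\Pi_{m-1}(s)$ has valuation $w_\sigma(m-1)$, where $\sigma=\vp(s)$. Proposition~\ref{prop:every} therefore gives $nb_n\sim(-c)^{J(q-1)}\Pi_{m-1}(s)$. The formula in Lemma~\ref{lem:integer} turns this into \eqref{eq:main}.
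\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Fix $\gamma\in\Q$, with $\gamma\ge0$ if $J\ge1$. We take Gauss valuations in the variable $c$. By Propositions~\ref{prop:factor} and~\ref{prop:every},
\begin{equation}\label{eq:gauss}
 \val_\gamma(b_n-M_n)>\val_\gamma(M_n).
\end{equation}
The nonzero roots of $M_n$ are the points $-q^j\zeta/m$ with $q^j<m$, and their multiplicities are $\lfloor(m-1)/q^j\rfloor$. The order of $M_n$ at $0$ is
\[
 J(q-1)+m-1-(q-1)\sum_{j\ge1}\Bigl\lfloor\frac{m-1}{q^j}\Bigr\rfloor=J(q-1)+S_q(m-1)=S_q(n-1).
\]

Let $c$ be as in (a), with $\vp(c)=\gamma$. Then $\vp(c-c_*)=\min\{\gamma,\vp(c_*)\}$ for every root $c_*$ of $M_n$. Hence $\vp(M_n(c))=\val_\gamma(M_n)$, and (a) follows from \eqref{eq:gauss}.

For (b), choose $\alpha,\lambda\in\Cp$ with $\vp(\alpha)=\gamma$ and $\vp(\lambda)=-\val_\gamma(M_n)$. By \eqref{eq:gauss}, the polynomials $\lambda b_n(\alpha X)$ and $\lambda M_n(\alpha X)$ lie in $\cO[X]$ and have the same nonzero reduction. They therefore have the same number of zeros in each residue class of $\cO$. Letting $\gamma$ vary gives the statement about the nonzero zeros. Taking $\gamma$ large gives the order at $0$.
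\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibers}]
Put $n=k+1$, so that $a_k=k!\,b_n$.

(a) Here $\vp(s)=r+\mu$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:integer},
\[
 \vp(nb_n)=J(q-1)(r+e)+\Lambda_{r+\mu}(m-1)-\vp((m-1)!).
\]
Also $\vp(n)=Je+\mu$. Since $S_p(n)=S_p(m)$, Legendre's formula gives
\[
 \vp(k!)-\vp((m-1)!)=\frac{n-m}{p-1}-Je.
\]
These three formulas prove (a).

(b) Let $k=\sum k_jq^j$ be the $N(r)$-truncated expansion, and put
\[
 B(k)=\prod_j\Bigl(-p^rq^{-j}(-p)^{(q^j-1)/(p-1)}\Bigr)^{k_j}.
\]
Then $\vp(B(k))=\Lambda_r(k)$ and $B(k)=\prod_iB(p^i)^{\kappa_i}$. We use the classical consequence of Wilson's theorem that $l!\sim(-p)^{\vp(l!)}\prod_il_i!$, where the $l_i$ are the base-$p$ digits of $l$. The base-$p$ digits of $k$ are those of the $k_j$ taken together. With \eqref{eq:legendre}, this gives
\[
 \frac{k!}{\prod_jk_j!}\sim\prod_j(-p)^{k_j(q^j-1)/(p-1)}.
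\]
Suppose that $p\nmid n$. Then $s=-np^r$, and Theorem~\ref{thm:main} gives
\[
 a_k\sim n^{\sum_jk_j-1}B(k)\sim n^{k-1}B(k),
\]
because $\sum_jk_j\equiv k\pmod{p-1}$. In particular $a_{p^i}\sim B(p^i)$ for $i\ge1$. Also $a_1=-p^r=B(1)$. This proves (b) when $p\nmid n$ or $k=1$.

Now let $p\mid n$ and $k\ge2$. We must show that $\vp(b_n)>w_r(k)$. Apply Proposition~\ref{prop:compare} with $z=1$. Since $k$ is not a power of $q$, we get $\vp([x^k]L)>w_r(k)$. The terms of \eqref{eq:lagrange2} with $i\ge2$ also have valuation greater than $w_r(k)$, by Lemma~\ref{lem:dp} and because $p\mid n$.

(c) The definitions give $\Lambda_r(k)=(\frac1{p-1}-\theta_r)k+O(1)$ and $\theta_{r+e}=\theta_r/q$. The number $\nu=Je+\mu$ determines $J$ and $\mu$. By (a),
\[
 \vp(a_k)=\frac n{p-1}-\theta_{r+\mu}\,m+O(1)=\Bigl(\frac1{p-1}-\theta_{r+\nu}\Bigr)n+O(1).\qedhere
\]
\end{proof}

\section{Other degrees and the limits of the formula}\label{sec:limits}
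\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Put $k=n-1$ and $\sigma=\vp(s)$. By \eqref{eq:lagrange} and Proposition~\ref{prop:compare}, $\vp(nb_n-E_k(s))>w_\sigma(k)$. In view of \eqref{eq:E}, it suffices to show that the $N(\sigma)$-truncated expansion is the only minimizing representation in \eqref{eq:w}. We prove this for all $k\ge0$ and $\sigma\in\Z$, by induction on $N=N(\sigma)$.

Let $N=0$, so that $\sigma\le0$. The summand of \eqref{eq:E} indexed by $(l_j)$, divided by $s^k/k!$, is
\[
 s^{\sum_jl_j-k}\cdot\frac{k!}{\prod_jl_j!\,(d^j!)^{l_j}}\cdot\prod_j(d^j-1)!^{\,l_j}.
\]
The first factor lies in $\cO$. The second counts set partitions, so it is an integer. The third is divisible by $p$ as soon as $l_j>0$ for some $j\ge1$, because $d>p$.

Let $N\ge1$, so that $\sigma\ge1$. Consider a representation with $l_0=k_0+di$ and $i\ge1$. Replacing $(l_0,l_1)$ by $(k_0,l_1+i)$ changes the sum in \eqref{eq:w} by at most
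\[
 -(d-1)i\sigma-ie+\vp(l_0!)\le-di+\frac{l_0}2<0,
\]
since $p$ is odd and $l_0<2di$. So a minimizing representation has $l_0=k_0$. Its other entries form a minimizing representation for $w_{\sigma-e}(\lfloor k/d\rfloor)$, and the induction hypothesis applies.
\end{proof}

\begin{proposition}[Counterexamples outside the stated range]\label{prop:limits}
Let $\varphi=x^d+cx^{d+1}$.
\begin{enumerate}
\item Let $d=p$ and $j\ge1$. Then $b_{p^j+1}=0$ for some $c\in p^j\Zp^\times$.
\item Let $d=q$, and let $\gamma<0$ be rational. For every large $J$ there is a $c$ with $\vp(c)=\gamma$ and $\vp(b_{q^J}(c))<\vp(M_{q^J}(c))$.
\item For $d=6$, one has $b_9=0$ for some $c\in4\Z_2^\times$. For $d=40$, one has $b_{60}=0$ for some $c\in\Z_5^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Wilson's theorem and Hensel's lemma, $\zeta^{p-1}=-(p-1)!$ has a solution $\zeta\in\Zp^\times$. Put $m=p^j+1$. By Theorem~\ref{thm:product}(b), $b_m$ has exactly one zero in $\mathbb D_{m,j,\zeta}$. This disc is stable under the Galois group of $\Q_p$, so the zero lies in $\Q_p$. Its valuation is $j$.

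(b) By \eqref{eq:L} and \eqref{eq:lagrange},
\begin{equation}\label{eq:product}
 nb_n=[x^{n-1}]\prod_{j\ge0}(1+c\varphi_j)^{-n/d^{j+1}}.
\end{equation}
For $j\ge1$, every monomial of $c\varphi_j$ has smaller degree in $c$ than in $x$. So the coefficient of $c^{n-1}$ in $nb_n$ is $\binom{-n/d}{n-1}$. For $n=q^J$ with $J\ge1$, this is $\pm\binom{n+n/q-2}{n-1}$. By Kummer's theorem its valuation is at most $\log_p(2n)$. For large $J$ it follows that
\[
 \val_\gamma(nb_n)\le(n-1)\gamma+\log_p(2n)<J(q-1)\gamma=\val_\gamma(nM_n).
\]

(c) Let $d=2l$ and $n=3l$. Modulo $x^{2d}$, the product in \eqref{eq:product} is
\[
 (1+cx)^{-3/2}-\frac3{4l}\,cx^d(1+cx)^{-1/2}.
\]
Hence $nb_n=\binom{-3/2}{3l-1}c^{3l-1}-\frac3{4l}\binom{-1/2}{l-1}c^l$. This vanishes when
\[
 c^{2l-1}=\frac{4^{2l-1}\binom{2l}l}{l(2l-1)\binom{6l}{3l}}.
\]
For $l=3$ the equation is $(c/4)^5=1/36465$, and every element of $\Z_2^\times$ is a fifth power. For $l=20$ the right side is a $5$-adic unit, because $\operatorname{ord}_5\binom{40}{20}=1$ and $\operatorname{ord}_5\binom{120}{60}=0$. Every element of $\Z_5^\times$ is a $39$th power.
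\end{proof}

\section{Congruences of higher order and interpolation}\label{sec:higher}
We first work under the hypotheses of Theorem~\ref{thm:digit}. Both $u'$ and $\varphi'$ lie in $d\Zp[\![x]\!]$, so $\varphi_j'\in d^j\Zp[\![x]\!]$. Differentiating \eqref{eq:L} shows that $L'\in\Zp[\![x]\!]$. Let $z$ be an indeterminate, let $R=\Zp[z][\![x]\!]$, and let $\partial$ be the derivative in $x$. The operator
\[
 \nabla=\partial+zL'=\exp(-zL)\circ\partial\circ\exp(zL)
\]
acts on $R$. Put $G=\nabla^p1$. We identify an element of $R$ with multiplication by that element.

\begin{lemma}[An operator congruence]\label{lem:operator}
One has $G\equiv(zL')^p+zL^{(p)}\pmod{pR}$. For every $\ell\ge1$, the operator $\nabla^{p^\ell}-G^{p^{\ell-1}}$ maps $R$ into $p^\ell R$.
\end{lemma}
\begin{proof}
Fa\`a di Bruno's formula writes $G$ as a sum over the set partitions of $\Z/p\Z$. Translation preserves the summands and fixes only the two trivial partitions. This gives the first congruence. Since $\partial^pR\subset pR$ and $L'\in R$, it follows that $\partial G\in pR$.

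The Leibniz rule reads $\nabla^k(F_1F_2)=\sum_j\binom kj(\partial^jF_1)\nabla^{k-j}F_2$. With $k=p$ and $F_2=1$, it proves the case $\ell=1$. Suppose that $\nabla^{p^\ell}=U+p^\ell A$, where $U=G^{p^{\ell-1}}$ and $A$ is an operator on $R$. Then $\partial U\in p^\ell R$, and
\[
 p^\ell[A,U]=[\nabla^{p^\ell},U]=\sum_{j=1}^{p^\ell}\binom{p^\ell}j(\partial^jU)\nabla^{p^\ell-j}.
\]
Modulo $p$, the commutator $[A,U]$ is therefore multiplication by $p^{-\ell}\partial^{p^\ell}U$. In particular it commutes with $U$ modulo $p$. Since $p$ is odd,
\[
 \sum_{i=0}^{p-1}U^{p-1-i}AU^i\equiv pU^{p-1}A+\binom p2U^{p-2}[A,U]\equiv0\pmod p.
\]
Hence $(U+p^\ell A)^p\equiv U^p\pmod{p^{\ell+1}}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digit}]
We have $L'(0)=t$. Since $d>p$, formula \eqref{eq:L} gives $[x^p]L=[x^p]d^{-1}\log u\in\Zp$. So $L^{(p)}(0)\in p\Zp$. By Lemma~\ref{lem:operator}, $G|_{x=0}\equiv(zt)^p\pmod p$, and therefore
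\begin{equation}\label{eq:shift}
 (\nabla^{p^\ell}F)|_{x=0}\equiv(zt)^{p^\ell}F|_{x=0}\pmod{p^\ell\Zp[z]}\qquad(F\in R).
\end{equation}
By \eqref{eq:lagrange}, $(k+1)a_k$ is the value of $\nabla^k1$ at $x=0$, $z=-(k+1)$. For $k\ge1$ we have $\nabla^k1=z\nabla^{k-1}L'$, so $-a_k$ is the value of $\nabla^{k-1}L'$ there. In particular $a_k\in\Zp$. Apply \eqref{eq:shift} to $F=\nabla^{k-1}L'$ if $k\ge1$, and to $F=1$ if $k=0$. Changing $z$ by $p^\ell$ does not affect the values modulo $p^\ell$, so
\[
 a_{k+p^\ell}\equiv\chi\,a_k\pmod{p^\ell},\qquad\chi=\bigl(-(k+1)t\bigr)^{p^\ell}.
\]
Iteration gives $a_{k+p^\ell K}\equiv\chi^Ka_k$. Finally $\chi^p\equiv\chi\pmod{p^\ell}$, so $\chi^K\equiv\chi^{S_p(K)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Put $L^*=L-\beta x^D$, and write
\[
 H(z;x)=\exp(-zL^*)=\sum_{l\ge0}H_l(z)x^l,\qquad H_l\in\Cp[z].
\]
With $z=1+a+DK$, define
\begin{equation}\label{eq:F}
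 F_a(K)=\sum_{i\ge0}K(K-1)\cdots(K-i+1)\,(-z\beta)^{-i}H_{a+Di}(z).
\end{equation}
For an integer $K\ge0$ the sum is finite. The required identity then follows from \eqref{eq:lagrange} and $\exp(-nL)=\exp(-n\beta x^D)H(n;x)$. Fix $K_0\in\Zp$ such that $z_0=1+a+DK_0$ has valuation $\nu$. We show that \eqref{eq:F} converges uniformly on a closed disc of $\Cp$ about $K_0$.

\smallskip
\noindent\emph{Convergence of $H(z_0;x)$.}
Put $\theta=\Theta(h_0,j_0)$. Choose $\eta\in(0,\theta)$ so close to $\theta$ that $\eta>\Theta(h,j)$ for all other admissible pairs, and that
\[
 \delta:=D(\theta-\eta)<\min\{\eta,\tfrac12\}.
\]
Let $\cT$ be the Banach algebra of series $g=\sum g_lx^l$ with $\vp(g_l)+l\eta\to\infty$. Its valuation is $V(g)=\min_l(\vp(g_l)+l\eta)$. It contains $\cO[\![x]\!]$, and it contains $\exp(g)$ whenever $V(g)>\frac1{p-1}$. Since $V(u(\varphi_j)-1)\ge d^j\eta$, the series \eqref{eq:L} converges in $\cT$.

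Put $\lambda_j=z_0/d^{j+1}$. If $(j+1)e\le\nu$, then $\lambda_j\in\Zp$, and so $u(\varphi_j)^{-\lambda_j}\in\cO[\![x]\!]$. For the other $j$ we have $\vp(\lambda_j)\le-1$. For these, put
\[
 Y_j=\lambda_j\bigl(u(\varphi_j)-1\bigr)=\sum_h\lambda_jc_hx^{hd^j}P_j^h .
\]
Here $V(P_j^h-1)\ge\eta>\delta$, and for $c_h\ne0$,
\[
 V(\lambda_jc_hx^{hd^j})=\frac1{p-1}+hd^j\bigl(\eta-\Theta(h,j)\bigr).
\]
This equals $\frac1{p-1}-\delta$ at $(h_0,j_0)$ and exceeds $\frac1{p-1}$ at every other admissible pair. Hence $V(Y_j)>\frac1{p-1}$ for $j\ne j_0$, and $V(Y_{j_0}-z_0\beta x^D)>\frac1{p-1}$. For $i\ge2$ we have $\vp(i)\le\frac{i-1}{p-1}$, so
\[
 V\bigl(\lambda_j^{1-i}Y_j^i/i\bigr)\ge\frac1{p-1}+(i-1)-i\delta>\frac1{p-1}.
\]
Expanding the logarithms, we conclude that
\[
 V\Bigl(\sum_{(j+1)e>\nu}\lambda_j\log u(\varphi_j)-z_0\beta x^D\Bigr)>\frac1{p-1}.
\]
Therefore $H(z_0;x)\in\cT$.

\smallskip
\noindent\emph{Convergence of \eqref{eq:F}.}
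Choose an integer $\ell>\nu$ with $\ell+V(L^*)>\frac1{p-1}$ and $\frac{p^{-\ell}}{p-1}<\delta$. Let $K\in\Cp$ satisfy $\vp(K-K_0)\ge\ell$. Then $H(z;x)=H(z_0;x)\exp(-(z-z_0)L^*)$ lies in $\cT$ and has the same valuation as $H(z_0;x)$. So $\vp(H_l(z))\ge-l\eta-C$, with $C$ independent of $l$ and $K$. Also $\vp(z)=\nu$, which gives $\vp(z\beta)=\frac1{p-1}-D\theta$. Counting the integers in $[0,i)$ that are congruent to $K_0$ modulo $p^b$, we get
\[
 \vp\bigl(K(K-1)\cdots(K-i+1)\bigr)\ge\sum_{b=1}^\ell\Bigl\lfloor\frac i{p^b}\Bigr\rfloor\ge\frac{i(1-p^{-\ell})}{p-1}-\ell .
\]
Thus the $i$th term of \eqref{eq:F} has valuation at least $i\bigl(\delta-\frac{p^{-\ell}}{p-1}\bigr)-\ell-a\eta-C$, which tends to infinity. Each term is a rational function of $K$ with no pole on the disc. The sum is therefore analytic there.

\smallskip
\noindent\emph{The germs $x^d+cx^{d+1}$.}
Put $\sigma_j=\nu+\vp(c)-(j+1)e$. The difference $\Theta(1,j+1)-\Theta(1,j)$ has the sign of $\sigma_j-\omega_d$. The $\sigma_j$ are decreasing integers. By \eqref{eq:omega}, the maximum is attained only at the least admissible $j$ with $\sigma_j\le0$.

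In the setting of Theorem~\ref{thm:main}, this index is $j_0=J+N$. Then $K=k_N$ and $-n\beta=s/q^N$. The numbers $J,N,k_0,\dots,k_{N-1}$ are locally constant functions of $n\in\Zp\setminus\{0\}$, and $s$ is locally analytic and nowhere zero. The last assertion follows.
\end{proof}

\section{Sharp tail stability}\label{sec:tails}
\begin{proof}[Proof of Theorem~\ref{thm:tail}]
(a) By \eqref{eq:Lambda}, condition \eqref{eq:tail} says that $\vp(c_h/q)>w_r(h)$ for $h\ge2$. Likewise, the estimate on $\widetilde a_k-a_k$ says that $\vp(\widetilde b_{k+1}-b_{k+1})>w_r(k)$.

Assume \eqref{eq:tail}, and let $L$ and $\widetilde L$ be the series \eqref{eq:L} for the two germs. Proposition~\ref{prop:compare} with $z=1$ gives $L\in\cA_r$ and $\widetilde L-L\in\cI_r$. By Lemma~\ref{lem:dp},
\[
 \frac{\widetilde L^i}{i!}-\frac{L^i}{i!}=\sum_{l=1}^i\frac{L^{i-l}}{(i-l)!}\cdot\frac{(\widetilde L-L)^l}{l!}\in\cI_r\qquad(i\ge1).
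\]
The estimate now follows from \eqref{eq:lagrange2}.

Conversely, suppose that \eqref{eq:tail} fails, and let $h$ be the least index where it does. By \eqref{eq:L} and \eqref{eq:lagrange2}, $\widetilde b_{h+1}+c_h/q$ depends only on $c,c_2,\dots,c_{h-1}$. It is therefore the coefficient of $x^{h+1}$ in the inverse coordinate of the germ obtained by deleting $c_h,c_{h+1},\dots$. That germ satisfies \eqref{eq:tail}. By the first part,
\[
 \vp\bigl(\widetilde b_{h+1}+c_h/q-b_{h+1}\bigr)>w_r(h)\ge\vp(c_h/q).
\]
Hence $\vp(\widetilde b_{h+1}-b_{h+1})=\vp(c_h/q)\le w_r(h)$, and the estimate fails at $k=h$.

(b) Proposition~\ref{prop:every} applies to both germs. With Lemma~\ref{lem:integer}, it gives $\widetilde b_n\sim M_n(c)\sim b_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BN} P.~F. Bray and H.~D. Nguyen, \emph{The area of the Mandelbrot set and Zagier's conjecture}, arXiv:1709.00607.
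\bibitem{Carlitz} L.~Carlitz, \emph{Some congruences for the Bell polynomials}, Pacific J. Math. \textbf{11} (1961).
\bibitem{DGKNTY} L.~DeMarco, D.~Ghioca, H.~Krieger, K.~D. Nguyen, T.~J. Tucker and H.~Ye, \emph{Bounded height in families of dynamical systems}, arXiv:1703.05365.
\bibitem{FN} H.~Fu and H.~Nie, \emph{B\"ottcher coordinates at wild superattracting fixed points}, arXiv:2304.07867.
\bibitem{Ingram} P.~Ingram, \emph{Arboreal Galois representations and uniformization of polynomial dynamics}, arXiv:1111.3607.
\bibitem{IOTY} H.~Ishihara, H.~Ochiai, Y.~Takegahara and T.~Yoshida, \emph{$p$-divisibility of the number of solutions of $x^p=1$ in a symmetric group}, Ann. Comb. \textbf{5} (2001).
\bibitem{Junod} A.~Junod, \emph{Congruences pour les polyn\^omes et nombres de Bell}, Bull. Belg. Math. Soc. Simon Stevin \textbf{9} (2002).
\bibitem{Kallat} A.~Kallat, \emph{A $p$-adic valuation calculus for permutations with restricted cycle lengths}, arXiv:2610.40342.
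\bibitem{KM} C.~Krattenthaler and T.~W. M\"uller, \emph{Truncated versions of Dwork's lemma for exponentials of power series and $p$-divisibility of arithmetic functions}, arXiv:1412.7014.
\bibitem{Ren} R.~Ren, \emph{Coefficient-level B\"ottcher theory for wild superattracting germs of degree $p^e$}, arXiv:2604.02014.
\bibitem{SS} A.~Salerno and J.~H. Silverman, \emph{Integrality properties of B\"ottcher coordinates for one-dimensional superattracting germs}, arXiv:1708.09275.
\end{thebibliography}

\end{document}
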